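# Invariants in tensor powers of irreducible representations: Hahn's detection problem in every rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$. Following Hahn [H], a representation of $\mathrm{GL}(V)$ *detects* an irreducible reductive subgroup if that subgroup stabilizes a line in it. Motivated by Langlands' beyond endoscopy proposal, Hahn asked which subgroups a given representation detects.

For a connected subgroup, $V$ is an outer tensor product of irreducible modules $V_\lambda$ for simple groups $G$, and the centre acts by scalars. The subgroup is therefore detected by $\otimes^d$ exactly when $(V_\lambda^{\otimes d})^G\neq0$ for every simple factor. For $d=2$ this is self-duality. We treat all $d\ge3$.

**Known results.** Hahn [H] showed that the Newell–Littlewood number
$$N_{\lambda,\lambda,\lambda}=\sum_{\alpha,\beta,\gamma}c^\lambda_{\alpha\beta}c^\lambda_{\beta\gamma}c^\lambda_{\gamma\alpha}$$
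vanishes when $|\lambda|$ is odd and is positive for several families. Gao, Orelowitz and Yong [GOY, Theorem 4.1] proved that it is positive whenever $|\lambda|$ is even. Min [Mi] generalized this by proving their saturation conjecture.

These results decide detection by $\otimes^3$ for orthogonal and symplectic groups of rank $n$ in the stable range $2\ell(\lambda)\le n$, where $\dim (V_\lambda^{\otimes3})^G=N_{\lambda,\lambda,\lambda}$ [KoT]. The detection statements in [H, GOY] are printed without a rank restriction, but one is needed. For $\mathrm{Sp}_4$ the module $V_{(1,1)}$ has no invariant trilinear form, while for $\mathrm{SO}_7$ the module $V_{(1,1,1)}$ has one.

Outside the stable range, the following is known.

- In type $A$, Horn's inequalities decide the question for every $d$, by the theorems of Klyachko and Knutson–Tao [KnT, F].
- Kapovich and Millson [KM] determined all triples of weights with an invariant for $\mathrm{Sp}_4$ and $G_2$.
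- Belkale–Kumar [BK] and Sam [S] proved saturation up to a factor $2$ for the symplectic and special orthogonal groups. This does not decide the question at $\lambda$ itself.
- A recent preprint [O] proves saturation for triples in type $D$. For that type and $d=3$, it reduces the question to membership in a polyhedral cone. We do not use it.

**New results.** We answer the question in closed form for all simple groups outside type $A$, all highest weights and all $d\ge 3$. Let $P$ and $Q$ be the weight and root lattices. In types $B_n$, $C_n$ ($n\ge2$) and $D_n$ ($n\ge4$), write $\lambda=(\lambda_1,\dots,\lambda_n)$ in the usual coordinates.

**Theorem 1.** *Let $G$ be simple, simply connected and not of type $A$. Let $\lambda$ be a dominant weight and $d\ge3$. Then $(V_\lambda^{\otimes d})^G\ne0$ if and only if $d\lambda\in Q$ and none of the following holds.*

- **(B)** *$G=\mathrm{Spin}_{2n+1}$, $\lambda\in\mathbb Z^n$, $d|\lambda|$ is odd, and $d\,\ell(\lambda)<2n+1$.*
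- **(C)** *$G=\mathrm{Sp}_{2n}$, $d=3$, and some odd integer occurs more than $2n/3$ times among $\lambda_1,\dots,\lambda_n$.*
- **(D)** *$G=\mathrm{Spin}_{2n}$ with $n$ odd, $d=3$, and $\lambda_1<\lambda_{n-1}+|\lambda_n|$.*

Together with the known type $A$ criterion, this answers Hahn's question for all tensor powers and all connected subgroups.

The theorem also proves the diagonal case $(\lambda,\lambda,\lambda)$ of two conjectures in [KM]: saturation for simply laced groups, including $E_6,E_7,E_8$, and saturation for regular weights in every type. Indeed, (D) is invariant under scaling, and (B) and (C) never hold for regular $\lambda$.

Our second result strengthens the theorem of [GOY] inside the stable range.

**Theorem 2.** *Let $G=\mathrm{Sp}_{2n}$, $\mathrm{SO}_{2n}$ or $\mathrm{SO}_{2n+1}$. Let $\lambda$ be a partition of even size with $2\ell(\lambda)\le n$ and with at least three distinct nonzero parts. Then $(V_\lambda^{\otimes3})^G$ contains the regular representation of $\mathfrak S_3$. In particular, each of $\mathrm{Sym}^3$, $\Lambda^3$ and $\mathbb S_{(2,1)}$ detects the image of $G$ in $\mathrm{GL}(V_\lambda)$.*

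Here "three" cannot be replaced by "two", since $N_{\lambda,\lambda,\lambda}=4$ for $\lambda=(3,1)$.

The main tool is a Pfaffian criterion for the existence of invariants. It lets us assemble invariants row by row while controlling the rank. It also explains (C), which comes from the singularity of a skew-symmetric matrix of odd size.

## 2. Standard tools

Let $G$ be connected and semisimple, with Weyl group $W$. Call a tuple $(\lambda^1,\dots,\lambda^d)$ of dominant weights *good* if $V_{\lambda^1}\otimes\dots\otimes V_{\lambda^d}$ has a nonzero invariant. Put
$$S_d=\{\lambda:(V_\lambda^{\otimes d})^G\ne0\}.$$
If $\lambda\in S_d$, then $d\lambda\in Q$. Also $S_d\cap S_e\subseteq S_{d+e}$.

**Lemma 3.**

(a) *A sum of good $d$-tuples is good. In particular, $S_d$ is closed under addition.*

(b) *If $(\mu^1,\dots,\mu^k)$ is good, then $\mu^1+\dots+\mu^k\in S_d$ for every $d\ge k$. In particular, $2\mu\in S_d$ for all $d\ge2$ if $V_\mu$ is self-dual.*

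(c) *If $\sum_i w_i\lambda^i=0$ for some $w_i\in W$, then $(\lambda^1,\dots,\lambda^d)$ is good.*

*Proof.* (a) An invariant functional $f$ is determined by the function $(g_i)\mapsto f(\bigotimes_i g_iv_{\lambda^i})$ on $G^d$, where the $v_{\lambda^i}$ are highest weight vectors. The product of two such functions is a function of the same kind for the sum of the two tuples. It is nonzero because $G^d$ is irreducible.

(b) Pad the tuple with zeros to length $d$ and add its $d$ cyclic shifts.

(c) The PRV theorem of Kumar and Mathieu [Ku, Ma] says that, for all $u,w\in W$, the product $V_\lambda\otimes V_\mu$ contains the irreducible module with extremal weight $u\lambda+w\mu$. Apply it repeatedly. ∎

**Reduction when $-1\in W$.** In this case all modules are self-dual and $2P\subseteq Q$. So Theorem 1 is immediate for even $d$. For odd $d$, the condition $d\lambda\in Q$ means $\lambda\in Q$, and $S_d\subseteq S_{d+2}$. This applies to every type in Theorem 1 except $E_6$ and $D_n$ with $n$ odd.

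## 3. Pfaffians and unions of partitions

Let $E$ be a space of dimension $r$ with a nondegenerate symmetric or alternating form $\langle\,,\rangle$. Let $\Gamma$ be its full isometry group. Let $X$ be a finite set, and let $c=(c_{xy})_{x,y\in X}$ be a generic matrix of the opposite symmetry: skew-symmetric if the form is symmetric, and symmetric if the form is alternating.

For subspaces $F_x\subseteq E$ of dimensions $k_x$, define an alternating form on the external direct sum $\bigoplus_xF_x$ by
$$B_c(u,v)=\sum_{x,y}c_{xy}\langle u_x,v_y\rangle .$$
Suppose $M=\sum k_x$ is even. Computed in bases of the $F_x$, the Pfaffian of $B_c$ is multilinear in the basis vectors and alternating within each basis. It therefore defines a linear map
$$\Phi:\bigotimes_x\Lambda^{k_x}E\longrightarrow\mathbb C[c].$$

The next lemma repackages Weyl's first fundamental theorem [W]. It is related to the Tutte matrix [T] and to the Pfaffian semi-invariants of symmetric quivers (cf. [S]).

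**Lemma 4.** *The coefficients of $\Phi$ span the $\Gamma$-invariant functionals on $\bigotimes_x\Lambda^{k_x}E$.*

*Proof.* List the vectors as $u_1,\dots,u_M$, with $u_a$ in the group indexed by $x(a)$. Put $A_{ab}=c_{x(a)x(b)}\langle u_a,u_b\rangle$. Expand $\operatorname{Pf}A=\sum_\pi T_\pi$ over perfect matchings $\pi$. Then $T_\pi=\pm c^\pi C_\pi$, where
$$c^\pi=\prod_{\{a<b\}\in\pi}c_{x(a)x(b)},\qquad C_\pi=\prod_{\{a<b\}\in\pi}\langle u_a,u_b\rangle .$$

Let $H=\prod_x\mathfrak S_{k_x}$. Permuting the vectors by $h\in H$ permutes the rows and columns of $A$, and so turns $T_\pi$ into $\operatorname{sgn}(h)T_{h\pi}$. Hence
$$\sum_{h\in H}T_{h\pi}=\pm c^\pi\operatorname{Alt}C_\pi,$$
where $\operatorname{Alt}$ is the signed sum over $H$. By the first fundamental theorem, the functionals $\operatorname{Alt}C_\pi$ span the invariants.

If the form is symmetric and $\pi$ joins two vectors of the same group, then both $c^\pi$ and $\operatorname{Alt}C_\pi$ vanish. For every other $\pi$, the monomial $c^\pi$ is nonzero. It records the number of edges between each pair of groups, and these numbers determine the $H$-orbit of $\pi$. So the coefficient of $c^\pi$ in $\Phi$ is a nonzero multiple of $\operatorname{Alt}C_\pi$. ∎

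Write $\det F$ for the wedge product of a basis of $F$. Call the family $(F_x)$ *nonnull* if some $\Gamma$-invariant functional is nonzero on $\bigotimes_x\det F_x$.

**Corollary 5.** *The family $(F_x)$ is nonnull if and only if $B_c$ is nondegenerate for some value of $c$. If $(F_x)$ in $E$ and $(F'_x)$ in $E'$ are nonnull, and the two forms have the same symmetry, then $(F_x\oplus F'_x)$ is nonnull in the orthogonal sum $E\oplus E'$.*

*Proof.* For even $M$ the first claim follows from Lemma 4. For odd $M$ both conditions fail, since $-1\in\Gamma$. For the second claim, a general $c$ makes both forms nondegenerate, and the new form is their orthogonal sum. ∎

Let $\lambda$ be a partition with $\ell(\lambda)\le r/2$, and let $\lambda'$ be its conjugate. A *$\lambda$-flag* is a chain $F_1\supseteq F_2\supseteq\cdots$ of isotropic subspaces with $\dim F_k=\lambda'_k$. Let $W_\lambda$ be the span of the vectors $\bigotimes_k\det F_k$ over all $\lambda$-flags.

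These vectors form the $\Gamma$-orbit of a highest weight line. So $W_\lambda=V_\lambda$, unless $E$ is orthogonal and $\ell(\lambda)=r/2$. In that case the flags form two $\mathrm{SO}(E)$-orbits, and $W_\lambda=V_\lambda\oplus V_{\lambda^-}$, where $\lambda^-$ is $\lambda$ with its last coordinate negated.

For orthogonal $E$, write $(\lambda;r)\in A_d^+$ if $W_\lambda^{\otimes d}$ contains the trivial character of $\mathrm O_r$. Write $(\lambda;r)\in A_d^-$ if it contains the character $\det$.

Suppose $\ell(\lambda)=r/2$ and $f$ is a nonzero $\mathrm{SO}_r$-invariant functional on $V_\lambda^{\otimes d}$. Extend $f$ by zero on the other summands of $W_\lambda^{\otimes d}$, and let $\rho\in \mathrm O_r$ be a reflection. Then
$$f+f\circ\rho\ \text{ and }\ f-f\circ\rho\ \text{ both extend }f,\text{ and they transform by }1\text{ and }\det.\tag{1}$$

Write $\lambda\cup\mu$ for the partition whose parts are those of $\lambda$ together with those of $\mu$.

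**Lemma 6 (unions).**

(a) *If $(\lambda^i)_i$ is good for $\mathrm{Sp}_{2n}$ and $(\mu^i)_i$ is good for $\mathrm{Sp}_{2m}$, then $(\lambda^i\cup\mu^i)_i$ is good for $\mathrm{Sp}_{2n+2m}$.*

(b) *Fix a sign $\epsilon$. If $(\lambda;r)$ and $(\mu;r')$ lie in $A_d^\epsilon$, so does $(\lambda\cup\mu;r+r')$.*

(c) *Let $\lambda$ and $\mu$ have exactly $n$ and $m$ nonzero parts. If $\lambda\in S_d$ for $\mathrm{SO}_{2n}$ and $\mu\in S_d$ for $\mathrm{SO}_{2m}$, then $\lambda\cup\mu\in S_d$ for $\mathrm{SO}_{2n+2m}$.*

*Proof.* The direct sum of a $\lambda$-flag and a $\mu$-flag is a $(\lambda\cup\mu)$-flag. A $\Gamma$-invariant exists exactly when the members of some $d$-tuple of flags form a nonnull family. So Corollary 5 gives (a), and it gives (b) for $\epsilon=+$. For $\epsilon=-$, adjoin the whole space as an extra member of each family. This tensors the module with $\det$.

For (c), statement (1) gives nonnull $d$-tuples in which all the $\lambda$-flags lie in one $\mathrm{SO}_{2n}$-orbit and all the $\mu$-flags lie in one $\mathrm{SO}_{2m}$-orbit. Their sums form a nonnull tuple of flags in one $\mathrm{SO}_{2n+2m}$-orbit. Hence $\lambda\cup\mu$ or $(\lambda\cup\mu)^-$ lies in $S_d$. Conjugation by a reflection shows that both do. ∎

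We write $\varpi_k=(1^k)$ for a column of height $k$. Every partition is the sum of its columns.

## 4. Symplectic groups

Here $\lambda\in Q$ means that $|\lambda|$ is even. By the reduction in §2, it suffices to treat $d=3$ and $d=5$.

### 4.1. Condition (C) excludes invariants

Suppose an odd part $a$ has multiplicity $m>2n/3$, and suppose $\lambda\in S_3$. Then a general triple of $\lambda$-flags $F^1,F^2,F^3$ is nonnull. We may assume $F^i_1\cap F^j_1=0$ for $i\ne j$, since this is a nonempty open condition. Read the index $i$ modulo $3$.

Consider the following linear equations in unknowns $v_i\in F^i_a$:
$$v_1+v_2+v_3=0,\qquad\langle F^i_{a+1},v_{i+1}\rangle=0\quad(i=1,2,3).$$
There are $3\lambda'_a$ unknowns and $2n+3\lambda'_{a+1}$ equations. Since $\lambda'_a-\lambda'_{a+1}=m>2n/3$, there is a nonzero solution. The spaces $F^i_1$ meet pairwise in $0$, so all three $v_i$ are nonzero.

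Let $c$ be any symmetric matrix indexed by the pairs $(i,k)$. For scalars $t_{i,l}$ with $1\le l\le a$, put
$$L_{i,k}(t)=\sum_{l\le a}c_{(i,k),(i+1,l)}\,t_{i+1,l}-\sum_{l\le a}c_{(i,k),(i-1,l)}\,t_{i-1,l}.$$
The system $L_{i,k}(t)=0$ for $k\le a$ has a skew-symmetric matrix of odd size $3a$. It therefore has a solution $t\ne0$.

Define a nonzero vector $\phi\in\bigoplus_{i,k}F^i_k$ by $\phi_{i,k}=t_{i,k}v_i$ for $k\le a$, and $\phi_{i,k}=0$ for $k>a$. Let $u$ lie in the summand $F^i_k$. Isotropy gives $\langle u,v_i\rangle=0$, so $\langle u,v_{i-1}\rangle=-\langle u,v_{i+1}\rangle$. Hence
$$B_c(u,\phi)=\langle u,v_{i+1}\rangle\,L_{i,k}(t).$$
The second factor vanishes if $k\le a$, and the first vanishes if $k>a$. So $B_c$ is degenerate for every $c$, contradicting Corollary 5.

### 4.2. Existence for $d=3$

For $\mathrm{Sp}_4$, abbreviate the weight $(a,b)$ to $ab$. The triple $(11,10,10)$ is good, because $V_{11}\subset\Lambda^2\mathbb C^4$. Every triple $(\mu,\mu,0)$ is good as well. By Lemma 3(a), so are
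$$\begin{aligned}
(31,31,31)&=(11,10,10)+(10,11,10)+(10,10,11),\\
(11,31,31)&=(11,10,10)+(00,21,21),\\
(33,31,31)&=(11,10,10)+(00,10,10)+(11,11,00)+(11,00,11),\\
(33,53,31)&=(11,10,10)+(00,21,21)+(22,22,00).
\end{aligned}\tag{2}$$

We claim that each multiset below, once sorted, lies in $S_3$ for the symplectic group whose rank is its number of entries. Here $a,b,b'$ are positive and odd with $b,b'\ne a$, and $e\ge0$ is even. In each case $\mu$ denotes a dominant weight, and we use $2\mu\in S_3$.

1. **$\{e\}$.** This has the form $2\mu$.

2. **$\{a,b\}$.** This is $(3,1)+2\mu$. Use the first line of (2).

3. **$\{a,a,e\}$.** This is $(1,1,0)+2\mu$ or $(2,1,1)+2\mu$. The Weyl conjugates $(1,-1,0)$ and $(2,-1,-1)$ have coordinate sum zero, so Lemma 3(c) applies to their cyclic shifts.

4. **$\{a,a,a,a,b,b'\}$.** This is $2\mu$ plus one of $(3,3,1^4)$, $(3^4,1,1)$, $(5,3^4,1)$. For these three weights, apply Lemma 6(a) to the three cyclic shifts of the second, third and fourth triple in (2), respectively.

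Now let $|\lambda|$ be even and suppose (C) fails. By Lemma 6(a), it suffices to split the $n$ entries of $\lambda$, zeros included, into blocks of these four kinds. If all entries are even, use blocks of kind 1.

Otherwise, let $a$ be a most frequent odd entry, with multiplicity $m$. Let $p$ be the number of other odd entries and $q$ the number of even entries. Then $m+p$ is even, and $m\le2(p+q)$ because (C) fails.

*Suppose $m\le p$.* Sort the odd entries and pair the $i$-th with the $(i+\frac{m+p}2)$-th. No value occurs more than $\frac{m+p}{2}$ times, so each pair has distinct entries. Blocks of kinds 1 and 2 suffice.

*Suppose $m>p$.* The integer $(m-p)/2$ is at most $q+\lfloor p/2\rfloor$. Write it as $x+y$ with $0\le x\le q$ and $0\le y\le\lfloor p/2\rfloor$. Take $q-x$, $p-2y$, $x$ and $y$ blocks of kinds 1, 2, 3 and 4, respectively. They use all the entries other than $a$, and exactly $(p-2y)+2x+4y=m$ copies of $a$.

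### 4.3. Existence for $d=5$

Split the entries of $\lambda$ into even singletons and odd pairs. A singleton has the form $2\mu$, and a pair has the form $(1,1)+2\mu$. The $\mathrm{Sp}_4$-module $V_{(1,1)}$ has dimension $5$, so its determinant shows that $(1,1)\in S_5$. Lemmas 3 and 6(a) finish type $C$. ∎

## 5. Orthogonal groups

### 5.1. Columns, and partitions of even size

Identify $\Lambda E$ with the Clifford algebra of $E$, and choose an orthonormal basis $e_1,\dots,e_r$. In a product of several elements, the coefficients of $1$ and of $e_1\cdots e_r$ are multilinear forms. Under $\mathrm O_r$ they transform by $1$ and by $\det$, respectively. A product of monomials $e_{I_1}\cdots e_{I_d}$ equals $\pm e_I$, where $I$ is the symmetric difference of the sets $I_j$.

Given integers $0\le m_1,\dots,m_r\le d$ with sum $dk$, there are $k$-sets $I_1,\dots,I_d$ such that each $t$ lies in exactly $m_t$ of them. To find them, list each $t$ consecutively $m_t$ times and deal the list out cyclically.

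Let $d\ge3$ be odd and $k\le r/2$, so that $W_{\varpi_k}=\Lambda^kE$ and $dk\le(d-1)r$. Choosing all the $m_t$ even, or all odd, gives
$$(\varpi_k;r)\in A_d^+\quad\text{if $k$ is even},\tag{3}$$
$$(\varpi_k;r)\in A_d^-\quad\text{if $k\equiv r\pmod 2$ and $r\le dk$}.\tag{4}$$

**Lemma 7.** *If $|\lambda|$ is even and $\ell(\lambda)<r/2$, then $\lambda\in S_d$ for $\mathrm{SO}_r$ and all $d\ge2$.*

*Proof.* The module $V_\lambda$ is self-dual, so it suffices to take $d=3$. The partition is a sum of even columns and pairs of odd columns. Even columns are covered by (3).

A pair of odd columns of heights $i\ge j$ is $(2^j)\cup\varpi_{i-j}$. We have $((2^j);2j+1)\in A_3^+$ by Lemma 3(b), since $-1\in\mathrm O_{2j+1}$ acts trivially. We have $(\varpi_{i-j};r-2j-1)\in A_3^+$ by (3), since $r\ge2i+1$. Apply Lemma 6(b). ∎

### 5.2. Type $B_n$

Here $r=2n+1$ and $Q=\mathbb Z^n$. By §2 and Lemma 7, only the case where $\lambda$ is a partition and both $d$ and $|\lambda|$ are odd remains. Put $\ell=\ell(\lambda)$.

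**Necessity.** The element $-1\in\mathrm O_r$ acts by $-1$ on $V_\lambda^{\otimes d}$, so any $\mathrm{SO}_r$-invariant functional transforms by $\det$. By the first fundamental theorem, it is a linear combination of terms that each contain a determinant of $r$ of the input vectors. If $d\ell<r$, any $d$ $\lambda$-flags span a proper subspace of $E$, and all these terms vanish. So (B) excludes invariants.

**Sufficiency.** Suppose $d\ell\ge r$. If $\ell$ is odd, then $\varpi_\ell\in S_d$ by (4) and $\lambda-\varpi_\ell\in S_d$ by Lemma 7, so $\lambda\in S_d$.

Let $\ell$ be even. Then $\lambda$ has a column of odd height $j<\ell$. By Lemma 7 it suffices to treat
$$\varpi_\ell+\varpi_j=(2^j,1^{\ell-j}).$$
This is the union of $(2,1)$ with $(\ell-2)/2$ blocks, each equal to $(2,2)$ or $(1,1)$.

Since $r$ is odd and $2\ell+1\le r\le d\ell-1$, we can write $r$ as the sum of one odd number in $[5,2d-1]$ and $(\ell-2)/2$ even numbers in $[4,2d]$. By Lemma 6(b), the following two claims finish the proof.

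*Claim 1. For even $s\in[4,2d]$, both $((1,1);s)$ and $((2,2);s)$ lie in $A_d^-$.*

The first statement is (4). For the second, suppose $s\ge6$. The variety of $d$-tuples of isotropic planes is then irreducible. So, as in Lemma 3(a), the product of the functionals given by (3) and (4) is nonzero, and it transforms by $\det$. If $s=4$, then $(2,2)\in S_d$ by Lemma 3(b), and we apply (1).

*Claim 2. For odd $s\in[5,2d-1]$, we have $((2,1);s)\in A_d^-$.*

Since $3d$ is odd, it suffices to show that $(2,1)\in S_d$ for $\mathrm{SO}_s$.

If $s=5$, let $\sigma=(\frac12,\frac12)$. The triple $(\sigma,\sigma,\varpi_1)$ is good by Lemma 3(c), and its sum is $(2,1)$. Apply Lemma 3(b).

If $s\ge7$, write the constant $d$-tuple as
$$((2,1),\varpi_2,\dots,\varpi_2)+(0,\varpi_1,\dots,\varpi_1).$$
The second tuple is good because $d-1$ is even. For the first, the identity $(2,1,0)+(-1,0,1)=(1,1,1)$ and the PRV theorem give $\Lambda^3\mathbb C^s\subseteq V_{(2,1)}\otimes\Lambda^2\mathbb C^s$. So we need an invariant in $\Lambda^3\mathbb C^s\otimes(\Lambda^2\mathbb C^s)^{\otimes(d-2)}$.

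Start with a $3$-subset of $\{1,\dots,s\}$ and take symmetric differences with $d-2$ two-element sets. Keep the size equal to $3$ for the first $d-2-(s-3)/2\ge0$ steps, and then increase it by $2$ at each step. We end with the whole set, so the Clifford product gives the required invariant. ∎

### 5.3. Type $D_n$ with $n$ even

In type $D$, the lattice $Q$ consists of the integer vectors with even sum. By the diagram automorphism we may assume $\lambda_n\ge0$. Put $\sigma=(\frac12,\dots,\frac12)$, so that $\varpi_n=2\sigma$.

Let $n\ge2$ be even and $\lambda\in Q$. Then $\varpi_n\in S_3$ by Lemma 3(b), and $\lambda-\lambda_n\varpi_n\in S_3$ by Lemma 7. Hence $\lambda\in S_3$. By §2, this suffices. ∎

### 5.4. Type $D_n$ with $n$ odd

We allow $n\ge3$, and again assume $\lambda_n\ge0$. Now $P/Q\cong\mathbb Z/4$. The four sign patterns
$$({+}{+}{+}\,|\,{+}\cdots{+}),\quad({+}{-}{-}\,|\,{+}\cdots{+}),\quad({-}{+}{-}\,|\,{-}\cdots{-}),\quad({-}{-}{+}\,|\,{-}\cdots{-})\tag{5}$$
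give Weyl conjugates of $\sigma$ with sum zero. So $(\sigma,\sigma,\sigma,\sigma)$ is good.

For odd $j\le n-2$, negating the last $n-j$ coordinates of $\sigma$ gives a conjugate $\sigma'$ with $\sigma+\sigma'=\varpi_j$. Also $-\varpi_j\in W\varpi_j$. So $(\sigma,\sigma,\varpi_j)$ is good. Lemma 3(b) now gives
$$2\varpi_n\in S_d\ \ (d\ge4),\qquad\varpi_n+\varpi_j\in S_d\ \ (d\ge3,\ j\le n-2\text{ odd}).\tag{6}$$

**Even $d\ge4$.** Write $\lambda=\mu+2\lambda_n\sigma$. Then $\mu_n=0$, so $V_\mu$ is self-dual and $\mu\in S_d$. If $4\mid d$, then $\sigma\in S_d$ and we are done.

If $d\equiv2\pmod4$, then $d\lambda\in Q$ forces $\lambda_n\in\mathbb Z$, so it suffices to show $2\sigma\in S_d$. Place $(\sigma,\sigma,\sigma,\sigma)$ in the positions $1234$, $3456$ and $1256$ of a $6$-tuple, with zeros elsewhere, and add. This gives $2\sigma\in S_6$. Since also $2\sigma\in S_4$, the claim follows.

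**Odd $d\ge5$.** Here $\lambda$ is a partition of even size. Pair up its odd columns, and apply (6) and Lemma 7.

**Existence for $d=3$.** Again $\lambda$ is a partition of even size. Call a column *short* if its height is at most $n-2$. There are $\lambda_1-\lambda_{n-1}$ short columns and $\lambda_n$ columns of height $n$. Failure of (D) says that there are at least $\lambda_n$ short columns.

We use induction on $\lambda_n$. The case $\lambda_n=0$ is Lemma 7. If $\lambda_n>0$ and some short column has odd height $j$, subtract $\varpi_n+\varpi_j$ and use (6).

Otherwise the only odd columns are those of height $n$, so $\lambda_n$ is even. There are then two short columns, of even heights $2\le k\le j\le n-3$. Subtract
$$2\varpi_n+\varpi_j+\varpi_k=(4^k,3^{j-k},2^{n-j})=(4,2,2)\cup\kappa .$$
Here $\kappa$ has even size and exactly $n-3\ge2$ nonzero parts, so $\kappa\in S_3$ for $\mathrm{SO}_{2n-6}$ by §5.3. Also $(4,2,2)=2(\varpi_3+\varpi_1)\in S_3$ for $\mathrm{SO}_6$ by (6). By Lemma 6(c), the subtracted weight lies in $S_3$.

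Both subtractions preserve the hypotheses, which completes the induction.

**Condition (D) excludes invariants.** We may assume that $\lambda\in Q$ and $\lambda_n>\lambda_1-\lambda_{n-1}$. Take three general $\lambda$-flags in one $\mathrm{SO}_{2n}$-orbit, with largest members $U_1,U_2,U_3$. These are maximal isotropic subspaces in the same family. Since $n$ is odd, each intersection $U_i\cap U_j$ contains a line $L_{ij}$.

Moreover $U_1\cap U_2\cap U_3=0$. Indeed, this is an open condition, and it holds for the coordinate subspaces given by any three patterns in (5).

The three lines are therefore independent and pairwise orthogonal. They span an isotropic $3$-space $Y$, and each $Y\cap U_i$ contains a plane. Write $E=Y\oplus E_0\oplus Y'$, with $Y'$ isotropic and dual to $Y$, and $E_0=(Y\oplus Y')^\perp$. Let $\tau(z)\in\mathrm{SO}(E)$ act on these summands by $z$, $1$ and $z^{-1}$. As $z\to0$,
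$$\tau(z)\det F=O(z^{w(F)}),\qquad w(F)=\dim(F\cap Y)-\dim\bigl(F/(F\cap Y^\perp)\bigr).$$

If $F\subseteq U_i$, the last dimension is at most $1$, because $F$ is orthogonal to $Y\cap U_i$. Also $\dim(F\cap Y)\ge2-(n-\dim F)$. Hence $w(F)\ge1$ if $\dim F=n$, $w(F)\ge0$ if $\dim F=n-1$, and $w(F)\ge-1$ always.

The total exponent over the three flags is at least $3(\lambda_n-\lambda_1+\lambda_{n-1})>0$. So their tensor tends to $0$ under $\tau(z)$, and every invariant functional vanishes on it. Since the flags were general, $\lambda\notin S_3$. ∎

## 6. Exceptional groups

The root systems $G_2,F_4,E_6,E_8$ contain full-rank subsystems of types $A_2,2A_2,3A_2,4A_2$, respectively. The product $w$ of rotations of order three in the $A_2$ factors satisfies $1+w+w^2=0$. By Lemma 3(c), every dominant weight of these groups lies in $S_3$. With §2, this settles $G_2$, $F_4$ and $E_8$.

For $E_6$ and $E_7$ we use Bourbaki's numbering, with roots of squared length $2$.

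**Lemma 8.** *Let $\omega$ be a minuscule weight, and let $\nu\in Q$ be a sum of distinct fundamental weights. Then some Weyl conjugate of $\nu$ is orthogonal to $\omega$.*

*Proof.* One can pass from $\omega$ to the antidominant element of $W\omega$ by subtracting one simple root at a time, staying inside $W\omega$. Along this path the pairing with $\nu$ is an integer. It starts nonnegative, ends nonpositive, and drops by at most $1$ at each step. So it vanishes somewhere. ∎

**Type $E_7$.** Write a dominant $\lambda\in Q$ as $2\mu+\nu$, with $\mu$ dominant and $\nu$ a sum of distinct fundamental weights. Then $\nu\in Q$, because $2P\subseteq Q$. By Lemma 8, a conjugate of $\nu$ lies in $\omega_7^\perp$, which is the span of $E_6$. On that space $1+w+w^2=0$ for the element $w\in W(E_6)$ above. Thus $\nu\in S_3$, and so $\lambda\in S_3$. By §2, this suffices.

**Type $E_6$.** Here $P/Q\cong\mathbb Z/3$, and every dominant weight lies in $S_3$. It remains to show that every dominant $\lambda\in Q$ lies in $S_4\cap S_5$.

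The weights $\omega_2,\omega_4$ have class $0$ in $P/Q$. The weights $\omega_1,\omega_5$ have class $1$, and their duals $\omega_6,\omega_3$ have class $-1$. Up to duality, the monoid of dominant weights in $Q$ therefore has three kinds of generators.

1. *The weights $\omega_2$, $\omega_4$, $\omega_1+\omega_6$ and $\omega_3+\omega_5$.* These are self-dual. They lie in $S_2\cap S_3$, and hence in $S_4\cap S_5$.

2. *Sums of three weights from $\{\omega_1,\omega_5\}$.* By Lemma 3(b), it suffices to show that the corresponding triples are good. This is already known for the two constant triples. For the other two, use Lemma 3(c) together with $-\omega_3\in W\omega_5$ and
$$\omega_1+s_1\omega_1=\omega_3,\qquad\omega_5+s_5s_6s_4s_5s_2s_4s_3s_1\,\omega_1=\omega_3 .$$

3. *The weight $\nu=\omega_1+\omega_3$, of squared length $8$.* By Lemma 8, it is conjugate to a vector in $Q\cap\omega_6^\perp$, which is the root lattice of $D_5$. The element
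$$u(x_1,\dots,x_5)=(-x_2,x_1,-x_3,-x_4,-x_5)$$
of $W(D_5)$ satisfies $1+u+u^2+u^3=0$, so $\nu\in S_4$. Every vector of squared length $8$ in this lattice is $W(D_5)$-conjugate to $(2,-2,0,0,0)$ or to $\pm(2,1,-1,-1,-1)$. The five cyclic shifts of each of these sum to zero, so $\nu\in S_5$.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Fix the symmetry of the form. For a partition $\lambda$ of even size, choose $n\ge2\ell(\lambda)$ and $m\ge\lambda_1$.

**A model for the invariants.** Apply §3 to triples of $\lambda$-flags, with $X=\{1,2,3\}\times\{1,\dots,m\}$. View $c$ as a bilinear form on $U_1\oplus U_2\oplus U_3$, where now $U_i=\mathbb C^m$. By isotropy, $\operatorname{Pf}B_c$ does not involve the diagonal blocks of $c$. So it lies in
$$R=\operatorname{Sym}\bigl((U_1\otimes U_2)\oplus(U_2\otimes U_3)\oplus(U_3\otimes U_1)\bigr).$$

The upper triangular subgroup of $\mathrm{GL}(U_i)$ preserves $\bigoplus_kF^i_k\subseteq E\otimes U_i$, and its determinant on that subspace is the character $\lambda'$. Hence $\Phi$ maps $V_\lambda^{\otimes3}$ into the space $H_\lambda\subseteq R$ of highest weight vectors of weight $(\lambda',\lambda',\lambda')$. By the Cauchy formula,
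$$H_\lambda=\bigoplus_{\alpha,\beta,\gamma}M_{\alpha\beta}\otimes M_{\beta\gamma}\otimes M_{\gamma\alpha},\qquad M_{\alpha\beta}=\operatorname{Hom}_{\mathrm{GL}_m}(\mathbb S_{\lambda'},\mathbb S_{\alpha'}\otimes\mathbb S_{\beta'}).\tag{7}$$
Since $\dim M_{\alpha\beta}=c^\lambda_{\alpha\beta}$, we have $\dim H_\lambda=N_{\lambda,\lambda,\lambda}=\dim(V_\lambda^{\otimes3})^G$.

As $3\ell(\lambda)<\dim E$, the determinant argument of §5.2 shows that every $G$-invariant is $\Gamma$-invariant. By Lemma 4, $\Phi$ is injective on the invariants. So $\Phi$ gives an isomorphism $(V_\lambda^{\otimes3})^G\cong H_\lambda$.

Let $\mathfrak S_3$ act on $c$ by permuting the $U_i$. The isomorphism is equivariant, because exchanging two groups of $|\lambda|$ vectors is an even permutation. In particular, this $\mathfrak S_3$-module does not depend on the choice of $n$ or $m$. Call $\lambda$ *full* if $H_\lambda$ contains the regular representation.

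**Propagation.** There are equivariant products
$$H_\mu\times H_\nu\to H_{\mu\cup\nu},\qquad H_\mu\times H_\nu\to H_{\mu+\nu},$$
both without zero divisors. The first is multiplication in $R$. The second is the multiplication of functions in Lemma 3(a), where we identify each $\mathfrak S_3$-module with its dual.

The spaces $H_{(2)}$ and $H_{(1,1)}$ are lines. Every partition $\nu$ of even size is a union of even rows and pairs of odd rows, and each of these is a sum of copies of $(2)$ and $(1,1)$. So $H_\nu$ contains an $\mathfrak S_3$-stable line. Multiplying by this line shows:

> If $\mu$ is full and $|\nu|$ is even, then $\mu+\nu$ and $\mu\cup\nu$ are full.

**Three full partitions.** The group $\mathfrak S_3$ permutes the summands of (7) as it permutes $(\alpha,\beta,\gamma)$. A nonzero summand with $\alpha,\beta,\gamma$ distinct therefore gives a regular representation. The Littlewood–Richardson rule gives such summands in these two cases:

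- for $\lambda=(4,2,1,1)$, take $(3,1)$, $(2,2)$, $(2,1,1)$;
- for $\lambda=(4,3,3,2)$, take $(3,2,1)$, $(3,1,1,1)$, $(2,2,1,1)$.

For $\lambda=(3,2,1)$, take $\alpha=\beta=(2,1)$ and $\gamma=(3)$. Then $\dim M_{\alpha\gamma}=1$ and $\dim M_{\alpha\alpha}=2$. The transposition stabilizing this summand acts, up to sign, by the flip on $M_{\alpha\alpha}$. The flip has both eigenvalues $\pm1$, because the adjoint module of $\mathrm{SL}_3$ occurs in both its symmetric square and its exterior square. Inducing to $\mathfrak S_3$ gives the regular representation.

**Conclusion.** Let $\lambda$ be as in Theorem 2. Choose three columns of distinct heights. If their total size is odd, choose one more column of odd height, which exists because $|\lambda|$ is even. The chosen columns form a partition $\mu$ of even size, with $\mu_1\le4$ and at least three distinct nonzero parts. By propagation, it suffices to show that $\mu$ is full.

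If $3$, $2$ and $1$ all occur in $\mu$, then $\mu=(3,2,1)\cup\nu$ with $|\nu|$ even. Otherwise the set of parts of $\mu$ is $\{4,3,1\}$, $\{4,2,1\}$ or $\{4,3,2\}$. Since $|\mu|$ is even, $\mu$ is then the union of a partition of even size with
$$(4,3,1)=(3,2,1)+(1,1),\qquad(4,2,1,1),\qquad\text{or}\qquad(4,3,3,2),$$
respectively. In every case $\mu$ is full, and hence so is $\lambda$. The detection statement follows by Schur–Weyl duality. ∎
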